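\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[arrow,matrix]{xy}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Normalizing subobjects in semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be subobjects of an object of a semi-abelian category.
Hartl and Loiseau proved that $Y$ normalizes $X$ exactly when $X$ is a kernel
in $X\vee Y$, the quotient then being $Y/(X\cap Y)$. We deduce this directly
from the axioms. Dividing $X+Y$ by one reflexive relation produces
$(X\vee Y)/X$ and $Y/(X\cap Y)$ at the same time, so that no semi-direct
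product, pushout or isomorphism theorem is needed. The same argument gives
the equivalences between points, internal actions and monad algebras.
\end{abstract}

\maketitle

A subgroup $X$ of a group is normal in $X\vee Y$ as soon as it contains the
commutator $[X,Y]$. In a semi-abelian category this statement still makes
sense, but there are no cosets from which to build a quotient, and the problem
is to find a map with kernel $X$. It was solved by Hartl and Loiseau
\cite[Theorem 23]{HL}; see also \cite{HL2}, and \cite{HV} for the description
of the normal closure of $X$ in $X\vee Y$ as $X\vee[X,Y]$. The case where $Y$
is the whole object is due independently to Mantovani and Metere \cite{MM}.

The proof in \cite{HL} develops internal actions, their restrictions and their
semi-direct products, maps $X\rtimes Y$ onto $X\vee Y$, and identifies the
quotient by the second Noether isomorphism theorem. The shortest route known
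to us is that of Garc\'ia-Mart\'inez, Gray, Hoefnagel, Van der Linden and
Vienne \cite[Section 2]{GGHVV}. They push out $X+Y\to Y$ along
$X+Y\to X\vee Y$, quote the theorem that such a pushout induces a regular
epimorphism between kernels, and recognize the pushout as a cokernel. This
computes the normal closure of $X$ in $X\vee Y$. They state the resulting
criterion when $Y$ is the whole object, and the general case follows in the
same way. In both proofs the map with kernel $X$ comes from a quoted theorem,
on regular images of kernels or on pushouts, which carries the entire use of
exactness.

In this paper we write down the equivalence relation that is needed. If
$q\colon X+Y\to X\vee Y$ and $r\colon X+Y\to Y$ are the canonical maps, it is
the relation on $X+Y$ given by
\[
u\sim v\quad\Longleftrightarrow\quad (qu,rv)\in\operatorname{Im}(q,r).
\]
Its reflexivity and its zero class can be read off from this formula, and its
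quotient gives all parts of the theorem at once. The complete proof from the
axioms consists of Lemma \ref{rel} and the proof of Theorem \ref{main}.

The simplification lies in the theory left out; the ideas that remain are
known. Lemma \ref{rel} is due to Bourn \cite{B,BB} and is reproved for
completeness. The splitting used in Step 1 below is that of
\cite[Lemma 5]{HL}, and the route of \cite{GGHVV} needs it too. The relation
above is the composite of the kernel pairs of $q$ and $r$, a device used by
Carboni, Kelly and Pedicchio \cite{CKP} to study pushouts. The link between
stability under conjugation and zero classes of reflexive relations goes back
to the theory of clots \cite{AU,JMU}.

Section 1 contains the lemma and Section 2 the theorem. In Section 3, on which
the theorem does not depend, we recover from the same argument the
equivalences of \cite{HL} and of Bourn and Janelidze \cite{BJ} between points,
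actions and algebras.

\vspace{8mm}
\begin{center}\sc Basic conventions\end{center}\medskip

We work in a homological (pointed, regular and protomodular) category $\C$
with binary sums \cite{BB}. It is \emph{semi-abelian} if it is also exact,
that is, if every equivalence relation is the kernel pair of a regular
epimorphism \cite{JMT}. As in \cite{HL}, a subobject is \emph{proper} if it is
a kernel. The sum $X+Y$ has inclusions $i_X,i_Y$ and retractions
$r_X=\langle1,0\rangle$, $r_Y=\langle0,1\rangle$. We put
\[
(X|Y)=\Ker r_X\cap\Ker r_Y,
\]
with inclusion $\iota=\iota_{X,Y}\colon(X|Y)\to X+Y$.

An \emph{element} of an object $B$ is a map $b$ with codomain $B$. For a
subobject $U$ of $B$, the notation $b\in U$ means that $b$ factors through
$U$. Regularity says that images exist and are stable under pullback. In
particular $q(q^{-1}U)=U$ for a regular epimorphism $q$, and $g$ is a regular
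epimorphism whenever some composite $gh$ is. Protomodularity is used in the
following form, which is the split short five lemma applied to the inclusion
of a subobject.

\medskip
\noindent(S) \emph{If $g\colon B\to C$ has a section $s$, the only subobject
of $B$ containing both $\Ker g$ and $s$ is $B$ itself.}

\section{Reflexive relations}

The \emph{zero class} of a relation $R\subset B\times B$ is the subobject of
$B$ defined by the condition $(b,0)\in R$.

\begin{lemma}\label{rel}
Let $R$ and $R'$ be reflexive relations on an object $B$.
\begin{enumerate}
\item $R$ is an equivalence relation.
\item If the zero class of $R$ lies in that of $R'$, then $R\subset R'$. In
particular, a regular epimorphism is the cokernel of its kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be the object of triples $(a,b,c)$ with $(a,b),(a,c)\in R$. The
map $Z\to R$, $(a,b,c)\mapsto(a,b)$, has the section $(a,b)\mapsto(a,b,b)$,
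and its kernel consists of the triples $(0,0,c)$ with $(0,c)\in R$. The
condition $(b,c)\in R$ holds on both, hence on all of $Z$ by (S). Taking $c=a$
gives symmetry, and transitivity follows.

(2) The second projection $R\to B$ is split by the diagonal. Its kernel and
this section lie in $R\cap R'$, so (S) gives $R\subset R'$. Thus if a map $h$
vanishes on the kernel of a regular epimorphism $g$, the kernel pair of $g$
lies in that of $h$, and $h$ factors uniquely through $g$.
\end{proof}

\section{Subobjects normalizing one another}

Let $x\colon X\to A$ and $y\colon Y\to A$ be subobjects. Their join $X\vee Y$
is the image of $\langle x,y\rangle\colon X+Y\to A$, and their commutator
$[X,Y]$ is the image of $\langle x,y\rangle\iota$.

\begin{defi}
The subobject $Y$ \emph{normalizes} $X$ if $[X,Y]\subset X$.
\end{defi}

In \cite{HL} this is phrased as stability under the conjugation action
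$c=\langle1,1\rangle\iota_{A,A}$: the map $c\circ(x|y)$ is to factor through
$x$, where $(x|y)$ is the restriction of $x+y$. The two conditions agree,
since $c\circ(x|y)=\langle x,y\rangle\iota_{X,Y}$.

From now on we regard $x$ and $y$ as maps into $E=X\vee Y$, so that
$q=\langle x,y\rangle\colon X+Y\to E$ is a regular epimorphism.

\begin{theorem}[Hartl--Loiseau]\label{main}
If $\C$ is semi-abelian, the following are equivalent.
\begin{enumerate}
\item $Y$ normalizes $X$.
\item $X$ is proper in $X\vee Y$.
\item $X\cap Y$ is proper in $Y$, with cokernel
$\pi\colon Y\to Y/(X\cap Y)$, and there is a short exact sequence
\[
0\longrightarrow X\xrightarrow{\ x\ }X\vee Y\xrightarrow{\ p\ }
Y/(X\cap Y)\longrightarrow0
\]
in which $p$ is determined by $pq=\pi r_Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $r=r_Y$ and $K=\Ker r$. For any map $p\colon E\to Q$ with $px=0$, the
square
\begin{equation}\label{square}
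\vcenter{\xymatrix{
X+Y\ar[r]^-{r}\ar[d]_{q}&Y\ar[d]^{py}\\
E\ar[r]_{p}&Q}}
\end{equation}
commutes, because it does so on each summand. If $X=\Ker p$, this gives
$pq\iota=pyr\iota=0$, so $q\iota\in X$. Thus (2) implies (1). Clearly (3)
implies (2). We now assume (1) and prove (3).

\smallskip
\noindent\emph{Step 1: $q(K)=X$.} The restriction of $r_X$ to $K$ has kernel
$(X|Y)$ and section $i_X$. Both lie in $q^{-1}X$, the first by (1). Hence
$K\subset q^{-1}X$ by (S). Conversely $x=qi_X\in q(K)$.

\smallskip
\noindent\emph{Step 2: $q(K)$ is the kernel of a regular epimorphism.} Let $P$
be the image of $(q,r)\colon X+Y\to E\times Y$. The pullback of $(q,r)$ along
$(1,0)\colon E\to E\times Y$ is the restriction of $q$ to $K$, so $(e,0)\in P$
if and only if $e\in q(K)$. The relation $(q\times r)^{-1}P$ on $X+Y$ is
reflexive. By Lemma \ref{rel}(1) and exactness it is the kernel pair of a
regular epimorphism $f\colon X+Y\to Q$, that is,
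\[
fu=fv\iff(qu,rv)\in P.
\]
The right-hand side holds whenever $qu=qv$. Hence $f=pq$ for a regular
epimorphism $p\colon E\to Q$. Taking $v=0$ we obtain
\[
pqu=0\iff(qu,0)\in P\iff qu\in q(K).
\]
So $\Ker p$ and $q(K)$ have the same inverse image under $q$, and are
therefore equal.

\smallskip
\noindent\emph{Conclusion.} The two steps give $\Ker p=X$. By \eqref{square}
we have $f=(py)r$, so $\pi=py$ is a regular epimorphism. Its kernel is
$y^{-1}X=X\cap Y$. Thus $X\cap Y$ is proper in $Y$, and by Lemma \ref{rel}(2)
the maps $\pi$ and $p$ are the cokernels of $X\cap Y$ and of $X$. This is (3).
\end{proof}

\noindent{\bf Example:} For groups satisfying (1), $P$ consists of the pairs
$(ab,b)$ with $a\in X$ and $b\in Y$. Two words $u,v$ of the free product are
related when $q(u)\,r(v)^{-1}\in X$, so $Q$ is the usual group of cosets.

\begin{rem}\label{steps}
Step 1 does not use exactness. Step 2 applies as it stands to any regular
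epimorphism $q$ and any map $r$ with the same domain, and yields a regular
epimorphism with kernel $q(\Ker r)$. It thus proves the theorem on regular
images of kernels \cite{JMT} which is quoted in \cite{HL}.
\end{rem}

Exactness cannot be dispensed with, by the following result
\cite[Corollary 24]{HL}.

\begin{cor}
The category $\C$ is semi-abelian if and only if the proper subobjects of each
object $A$ are precisely the subobjects normalized by $A$.
\end{cor}

\begin{proof}
Necessity is the case $Y=A$ of Theorem \ref{main}. Conversely, let $R$ be an
equivalence relation on $A$, with zero class $X$. The map
$(q,r_A)\colon X+A\to A\times A$ factors through $R$, since it does so on each
summand. Hence $(q\iota,0)\in R$, which says that $A$ normalizes $X$. So
$X=\Ker p$ for some $p$, and $R$ is the kernel pair of $p$ by Lemma
\ref{rel}(2).
\end{proof}

\section{Points, actions and algebras}

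In this section $\C$ is moreover finitely cocomplete. A \emph{point} over $G$
is a map $g\colon E\to G$ with a section $s$; let $l\colon A\to E$ be its
kernel. Write $k\colon TA\to A+G$ for the kernel of $r_G$. As
$g\langle l,s\rangle=r_G$, there are unique maps $\xi\colon TA\to A$ and
$\psi\colon(A|G)\to A$ with
\[
l\xi=\langle l,s\rangle k,\qquad l\psi=\langle l,s\rangle\iota.
\]
Step 1 allows us to describe points by the maps $\psi$, and Step 2 by the
maps $\xi$.

For an arbitrary $\psi\colon(A|G)\to A$, let $q_\psi\colon A+G\to Q_\psi$ be
the coequalizer of $\iota$ and $i_A\psi$. Following \cite{HL}, call $\psi$ an
\emph{action} if $q_\psi i_A$ is monic. A map of actions is a pair
$a\colon A\to A'$, $h\colon G\to G'$ with $a\psi=\psi'(a|h)$.

\begin{prop}[Hartl--Loiseau]
The functor $(E,g,s)\mapsto\psi$ is an equivalence from points to actions.
\end{prop}

\begin{proof}
Let $\psi$ be an action. Since $r_G$ vanishes on $\iota$ and on $i_A\psi$, we
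have $r_G=g_\psi q_\psi$ for a map $g_\psi$ split by $q_\psi i_G$. Now $A$ and
$G$ are subobjects of $Q_\psi$, and $G$ normalizes $A$ by construction. Step 1
gives $\Ker g_\psi=q_\psi(\Ker r_G)=A$. So $Q_\psi$ is a point, depending
functorially on $\psi$, whose associated map is $\psi$.

If conversely $\psi$ is associated with a point $(E,g,s)$, then
$\langle l,s\rangle=eq_\psi$ for a unique $e\colon Q_\psi\to E$. As
$eq_\psi i_A=l$ is monic, $\psi$ is an action. The natural map of points $e$
is the identity on $A$ and on $G$, hence invertible by the split short five
lemma.
\end{proof}

Now fix $G$. The functor $T$ underlies the monad induced by the kernel functor
on points over $G$ and its left adjoint $A\mapsto A+G$. The unit $\eta$ is
given by $k\eta=i_A$. The multiplication $\mu$ is the restriction of
$\langle k,i_G\rangle\colon TA+G\to A+G$, and $Ta$ is the restriction of
$a+1$.

\begin{prop}[Bourn--Janelidze]
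If $\C$ is semi-abelian, the comparison functor $(E,g,s)\mapsto(A,\xi)$ is an
equivalence from points over $G$ to $T$-algebras.
\end{prop}

\begin{proof}
For a point $(E,g,s)$, the map $\langle l,s\rangle$ is a regular epimorphism
by (S). Its kernel lies in $TA$, and so equals $\Ker\xi$. Let $(E',g',s')$ be
a second point and $a\colon A\to A'$ a map of the associated algebras. Then
$\langle l'a,s'\rangle k=l'\xi'\,Ta=l'a\xi$ vanishes on $\Ker\xi$. By Lemma
\ref{rel}(2) there is a unique $e\colon E\to E'$ with $el=l'a$ and $es=s'$.
Also $g'e=g$, as one checks on $l$ and $s$. Thus the functor is full and
faithful.

Let $(A,\xi)$ be any algebra, and consider the maps $q=\langle k,i_G\rangle$
and $r=\xi+1$ from $TA+G$ to $A+G$. The first is split by $\eta+1$. The kernel
of the second lies in $TTA$, so
\[
q(\Ker r)=\mu(\Ker T\xi)=\Ker\xi.
\]
In the last equality, one inclusion follows from $\xi\mu=\xi\,T\xi$. For the
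other, if $\xi t=0$ then $t=\mu\eta t$ and $(T\xi)\eta t=\eta\xi t=0$.

By Remark \ref{steps} there is a regular epimorphism $p\colon A+G\to E$ with
kernel $\Ker\xi$. Then $r_G=gp$ for a map $g$ split by $s=pi_G$, and
$\Ker g=p(TA)$. The regular epimorphisms $\xi$ and $TA\to p(TA)$ have the same
kernel, so $pk=l\xi$ for a kernel $l$ of $g$. Finally $l=l\xi\eta=pi_A$,
whence $p=\langle l,s\rangle$. Therefore $(A,\xi)$ is the algebra of the point
$(E,g,s)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AU} P.~Agliano and A.~Ursini, \emph{Ideals and other generalizations
of congruence classes}, J. Austral. Math. Soc. Ser. A \textbf{53} (1992),
103--115.

\bibitem{BB} F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological
and semi-abelian categories}, Kluwer, 2004.

\bibitem{B} D.~Bourn, \emph{Mal'cev categories and fibration of pointed
objects}, Appl. Categ. Structures \textbf{4} (1996), 307--327.

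\bibitem{BJ} D.~Bourn and G.~Janelidze, \emph{Protomodularity, descent, and
semidirect products}, Theory Appl. Categ. \textbf{4} (1998), 37--46.

\bibitem{CKP} A.~Carboni, G.~M.~Kelly and M.~C.~Pedicchio, \emph{Some remarks
on Maltsev and Goursat categories}, Appl. Categ. Structures \textbf{1} (1993),
385--421.

\bibitem{GGHVV} X.~Garc\'ia-Mart\'inez, J.~R.~A.~Gray, M.~A.~Hoefnagel,
T.~Van der Linden and C.~Vienne, \emph{Categorical-algebraic aspects of
Heyting semilattices}, arXiv:2508.11250 (2025).

\bibitem{HL} M.~Hartl and B.~Loiseau, \emph{Internal object actions in
homological categories}, arXiv:1003.0096 (2010).

\bibitem{HL2} M.~Hartl and B.~Loiseau, \emph{On actions and strict actions in
homological categories}, Theory Appl. Categ. \textbf{27} (2013), 347--392.

\bibitem{HV} M.~Hartl and T.~Van der Linden, \emph{The ternary commutator
obstruction for internal crossed modules}, Adv. Math. \textbf{232} (2013),
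571--607.

\bibitem{JMT} G.~Janelidze, L.~M\'arki and W.~Tholen, \emph{Semi-abelian
categories}, J. Pure Appl. Algebra \textbf{168} (2002), 367--386.

\bibitem{JMU} G.~Janelidze, L.~M\'arki and A.~Ursini, \emph{Ideals and clots
in universal algebra and in semi-abelian categories}, J. Algebra \textbf{307}
(2007), 191--208.

\bibitem{MM} S.~Mantovani and G.~Metere, \emph{Normalities and commutators},
J. Algebra \textbf{324} (2010), 2568--2588.

\end{thebibliography}

\end{document}
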